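\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Map}{\operatorname{Map}}

\title[The generating family of the maximal unknot]{A short proof that the
maximal Legendrian unknot has a unique generating family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Jordan and Traynor that a
Legendrian unknot in $\R^3$ with Thurston--Bennequin invariant $-1$ has exactly
one linear-quadratic at infinity generating family, up to equivalence. It is
shown that a family $F$ is equivalent to the cubic model $G$ as soon as a map
$\phi$, not necessarily injective, satisfies a suitable inequality
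$F\circ\phi\le G$. Such a map is produced by convexity and one classical fact
about $\pi_{k+1}(S^k)$.
\end{abstract}

\maketitle

\section{Introduction}

Morse theory applied to a generating family gives information about the
Legendrian that it generates. To turn this information into invariants, one wants
to know how many generating families a given Legendrian has. Viterbo
\cite{Viterbo} and Th\'eret \cite{Theret} proved that the $0$--section has only
one that is quadratic at infinity. For knots in $\R^3$, Jordan and Traynor
\cite{JT} used linear-quadratic at infinity (LQ) families. They based their link
polynomials on the following result about \emph{maximal unknots}, that is,
Legendrian unknots with Thurston--Bennequin invariant $-1$.

\begin{theorem}[Existence and Uniqueness Theorem]\label{main}
Every maximal unknot has an LQ generating family, and any two of its LQ
generating families are related by stabilization and fiber-preserving
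diffeomorphism.
\end{theorem}

The proof in \cite{JT} uses a Serre fibration theorem to pass to the unknot with
two cusps. It then puts a generating family in normal form near the cusps and
along a single gradient trajectory joining the two critical points of each fiber.
Arranging that there is only one such trajectory is a delicate matter; see
Remark~\ref{compare}. More recently, Courte and Shende \cite{CS} classified the
generating families of any closed Legendrian in a $1$--jet space by means of
sheaves of spectra, the stable Gauss map and the $J$--homomorphism. Unknots of all
dimensions are among their examples.

The proof below needs none of these tools. The unknot with two cusps is generated
by
\[
G(x,l,u)=\tfrac13l^3+(x^2-1)l-|u|^2 .
\]
Given another generating family $F$, we look for a mere \emph{map} $\phi$ with
$F\circ\phi\le G$. The defect $G-F\circ\phi$ will be a sum of squares, and
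stabilization is exactly the operation that absorbs a sum of squares. This yields
a criterion for equivalence (Theorem~\ref{criterion}). Solutions of the inequality
can be patched, extended and pushed down the gradient flow, so that constructing
one is an exercise in homotopy theory (Theorem~\ref{basic}). The reduction to the
two-cusped unknot (Theorem~\ref{persist}) uses one explicit path of generating
families. No result of \cite{JT} or \cite{CS} is assumed.

\section{Background information}

The contact form on $\mathcal J^1(\R)=\R^3$ is $dz-y\,dx$. For a function
$F\colon\R\times\R^N\to\R$, the gradient $\nabla F$, the Hessian and critical
points are taken along the fibers $\{x\}\times\R^N$. Vector fields on such domains
are tangent to the fibers, and \emph{maps between such domains always preserve
$x$}. We say that $F$ is a \emph{generating family} for $\Lambda$ if $0$ is a
regular value of $\nabla F$ and $i_F=(x,\partial_xF,F)$ embeds
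$\Sigma_F=\{\nabla F=0\}$ onto $\Lambda$. The kernel of the Hessian at a point of
$\Sigma_F$ is the vertical part of $T\Sigma_F$, so its dimension, $0$ or $1$, is
determined by $\Lambda$.

Write $F\cong F'$ if the two functions differ by a fiber-preserving
diffeomorphism. A \emph{stabilization} of $F$ is $F\oplus Q=F(x,v)+Q(w)$, with $Q$
a nondegenerate quadratic form. Two families are \emph{equivalent}, written
$F\sim F'$, if $F\oplus Q\cong F'\oplus Q'$ for some $Q,Q'$. A family is \emph{LQ}
if outside a compact set it equals $J_x(v_1)+Q_{x,v_1}(v_2,\dots,v_N)$, with each
$J_x$ linear and nonzero and each $Q_{x,v_1}$ quadratic and nondegenerate.

We use textbook differential topology freely, in particular Hadamard's lemma: if
$0$ is a regular value of a map $\sigma$, then every smooth function vanishing on
$\sigma^{-1}(0)$ is $\sigma\cdot M$ with $M$ smooth. Two further facts are quoted.

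\begin{itemize}
\item[(A)] Any two maximal unknots are Legendrian isotopic \cite{EF}, and hence
related by a compactly supported contact isotopy \cite[Theorem 2.6.2]{Geiges}.
\item[(B)] For $k\ge3$, every path in $\Map(S^k,S^k)$ with endpoints in $O(k+1)$
is homotopic, with fixed endpoints, to a path in $O(k+1)$.
\end{itemize}
Fact (B) is the surjectivity of the $J$--homomorphism
$\pi_1SO(k)\to\pi_{k+1}(S^k)=\mathbb Z/2$ \cite{Whitehead}. Indeed, the degree
separates the two components of $O(k+1)$, and a loop of maps can be made to
preserve a base point because $S^k$ is simply connected.

\begin{definition}
A function $F$ is \emph{linear at infinity} if $F=v_1$ outside a compact set. It
is of \emph{linear type} if $F\cong F'$ with $F'$ linear at infinity. A smooth path
$(F_t)_{t\in[0,1]}$ is \emph{tame} if $\dot F_t=\partial_tF_t$ is bounded and
$|\nabla F_t|\ge c>0$ outside a compact set, uniformly in $t$.
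\end{definition}

The next lemma is Moser's argument, as used by Th\'eret \cite{Theret}.

\begin{lemma}\label{moser}
Let $F_t$ be a tame path. If $F_0$ is of linear type, so is $F_1$. If all the
$F_t$ generate the same Legendrian, then $F_0\cong F_1$.
\end{lemma}

\begin{proof}
Outside a compact set, the equation $\dot F_t+X_t\cdot\nabla F_t=0$ has the bounded
solution $X_t=-\dot F_t\nabla F_t/|\nabla F_t|^2$. Cut it off to obtain a global
vector field. The flow $\varphi_t$ moves points a bounded distance, so
$F_1\circ\varphi_1=F_0$ outside a compact set.

Suppose that every $F_t$ generates $\Lambda$. Each point of $\Sigma_{F_t}$ lies on
a curve $(x(t),v(t))\in\Sigma_{F_t}$. The image of this curve under $i_{F_t}$
satisfies $\dot z=\dot F_t+y\dot x$ and lies in $\Lambda$, so $\dot F_t=0$ on
$\Sigma_{F_t}$. By Hadamard's lemma the equation is now locally solvable
everywhere. A partition of unity gives a bounded global solution, and then
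$F_1\circ\varphi_1=F_0$.
\end{proof}

\begin{lemma}\label{linear}
A generating family is of linear type if and only if it differs from an LQ family
by a fiber-preserving diffeomorphism. Stabilization preserves linear type.
\end{lemma}

\begin{proof}
Since $\R^2$ is contractible, a linear change of $v'=(v_2,\dots,v_N)$ depending on
$(x,v_1)$ turns $Q_{x,v_1}$ into a constant form $Q$. Now take $J_x(v_1)+Q(v')$ as
first coordinate. For the converse, replace $v_1$ by $v_1+|v'|^2$. If $f$ has
compact support, then $v_1+tf+Q(w)$ is a tame path starting at
$v_1+Q(w)\cong v_1$, so the last claim follows from Lemma~\ref{moser}.
\end{proof}

It therefore suffices to prove Theorem~\ref{main} for families of linear type.

\section{Existence and uniqueness of generating families}

\subsection{Persistence under isotopies}

\begin{theorem}\label{persist}
Let $\kappa_t$ be a compactly supported contact isotopy with
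$\kappa_0=\operatorname{id}$. If $\Lambda$ has exactly one generating family of
linear type up to equivalence, then so does $\kappa_1(\Lambda)$.
\end{theorem}

\begin{proof}
After subdividing the isotopy, we may assume that all $\kappa_t^{\pm1}$ are
$C^2$--close to the identity. We first derive the composition formula of Chaperon
\cite{Chaperon} and Chekanov \cite{Chekanov} for such a map
$\kappa(x,y,z)=(\bar x,\bar y,\bar z)$. Write
$d\bar z-\bar y\,d\bar x=\lambda(dz-y\,dx)$ and $\eta=\lambda y$. Then
$|\lambda-1|\le\frac12$, and $(\bar x,\eta,z)$ are global coordinates on $\R^3$. The
compactly supported function $\Phi(\bar x,\eta,z)=\bar z-z-\eta(\bar x-x)$ satisfies
\[
d\Phi=(\bar y-\eta)\,d\bar x+(x-\bar x)\,d\eta+(\lambda-1)\,dz .
\]
With $\bar x$ as base variable, put
\[
(\Phi\#F)(\bar x;s,\eta,v)=F(s,v)+\eta(\bar x-s)+\Phi(\bar x,\eta,F(s,v)).
\]
Let $(x,y,z)$ be the point with coordinates $(\bar x,\eta,F(s,v))$. Then
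$(x,y,s,v)$ are coordinates on the domain of $\Phi\#F$, and the derivatives of
$\Phi\#F$ with respect to $\eta$, $v$ and $s$ are
\[
x-s,\qquad \lambda\nabla F,\qquad \lambda(\partial_sF-y).
\]
The operation has four properties.
\begin{enumerate}
\item If $F$ generates $L$, then $\Phi\#F$ generates $\kappa(L)$. Indeed, the three
derivatives vanish, transversally, exactly when $(s,v)\in\Sigma_F$ and
$(x,y,z)=i_F(s,v)$. There $\Phi\#F=\bar z$ and $\partial_{\bar x}(\Phi\#F)=\bar y$.
\item If $F_t$ is tame and $\Phi_t$ comes from a path of such maps $\kappa$, then
$\Phi_t\#F_t$ is tame. Its $t$--derivative is $\lambda\dot F_t+\dot\Phi_t$, and
smallness of the three derivatives bounds in turn $\bar x-s$, $(s,v)$ and $\eta$.
\item If $F\cong F'$, then $\Phi\#F\cong\Phi\#F'$, by the same change of $v$.
\item $0\#F\cong F\oplus Q$ for a form $Q$ on $\R^2$. Indeed, writing
$F(s,v)=F(\bar x,v)-(\bar x-s)M(\bar x,s,v)$ gives
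$0\#F=F(\bar x,v)+(\eta-M)(\bar x-s)$.
\end{enumerate}

Let $\Phi_t$ and $\Psi_t$ correspond to $\kappa_t$ and $\kappa_t^{-1}$. If $F$ is
linear at infinity, then $\Phi_1\#F$ and $\Psi_1\#F$ are of linear type, by (2), (4)
and the two lemmas. Together with (1), this proves existence.

Now let $F$ and $F'$ be linear at infinity and generate $\kappa_1(\Lambda)$. By
hypothesis $(\Psi_1\#F)\oplus Q\cong(\Psi_1\#F')\oplus Q'$ for some $Q,Q'$. The path
\[
\Phi_t\#\bigl((\Psi_t\#F)\oplus Q\bigr)
\]
is tame, generates $\kappa_1(\Lambda)$ for every $t$, and starts at a family
equivalent to $F$. By Lemma~\ref{moser} its endpoint is equivalent to $F$. The same
holds for $F'$, and the two endpoints are equivalent by (3).
\end{proof}

\subsection{A criterion for equivalence}

Let $g(x,l)=\frac13l^3+(x^2-1)l$ and $h(x)=\frac23(1-x^2)^{3/2}$. Then $g$ generates
the maximal unknot $\Lambda_0$ whose front is $z=\pm h(x)$, $|x|\le1$. On
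$Y=\R\times\R\times\R^k$, with points $b=(x,l,u)$, put
\[
G=g-|u|^2,\qquad r=x^2+l^2-1,\qquad \sigma=\nabla G=(r,-2u).
\]
The critical locus $\Sigma=\{\sigma=0\}$ is a circle. We have $G=-h$ on its
\emph{lower arc} $l\ge0$ and $G=h$ on its \emph{upper arc} $l\le0$. The circle lies
in the compact contractible set
\[
C=\{G\ge-1,\ x^2+l_+^2\le1\},\qquad l_+=\max(l,0).
\]
For a generating family $F$ of $\Lambda_0$, let
$\iota=i_F^{-1}\circ i_G\colon\Sigma\to\Sigma_F$. For $|x|<1$, let $p_x$ and $q_x$ be
the two critical points of $F(x,\cdot)$. They are nondegenerate, with values $-h(x)$
and $h(x)$ respectively.

\begin{definition}
A continuous map $\phi$ from an open subset of $Y$ to the domain of $F$ is a
\emph{comparison map} if
\begin{itemize}
\item $\phi=\iota$ on $\Sigma$, and $F\circ\phi<G$ off $\Sigma$;
\item near each point of $\Sigma$ in its domain, $\phi$ is smooth and
$G-F\circ\phi\ge c|\sigma|^2$ for some $c>0$.
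\end{itemize}
\end{definition}

\begin{theorem}\label{criterion}
Let $F$ be a generating family of linear type for $\Lambda_0$, and let $k$ be the
index of $p_x$. If there is a comparison map on a neighborhood of $C$, then
$F\sim g$.
\end{theorem}

\begin{proof}
By approximation we may take the comparison map $\phi$ to be smooth. Neighborhoods
of $C$ will be shrunk without comment.

\smallskip
\emph{Step 1: The inequality becomes an equality.}
We have $G-F\circ\phi=S\sigma\cdot\sigma$ for a smooth positive definite symmetric
matrix $S(b)$. This holds near $\Sigma$ by Taylor's formula, away from $\Sigma$ with
$S$ scalar, and globally by a partition of unity. For small $\epsilon>0$ put
\[
\beta=\Bigl(\epsilon\sigma,\ \epsilon l\sigma,\
\bigl(S-\epsilon^2(1+l^2)\bigr)^{1/2}\sigma\Bigr),
\qquad j=(\phi,\beta),\qquad \widetilde F=F\oplus|\cdot|^2 .
\]
Then $\widetilde F\circ j=G$ and $j(\Sigma)=\Sigma_{\widetilde F}$. Off $\Sigma$, we
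have $\beta\neq0$, and $(l,u)$ is recovered smoothly from $(\sigma,l\sigma)$. On
$\Sigma$, we have $\beta=0$ and $\ker d\sigma=T\Sigma$, while $\phi$ embeds $\Sigma$.
So $j$ is an injective immersion, and hence an embedding near $C$.

\smallskip
\emph{Step 2: The normal directions.}
Since $C$ is contractible, the image of $j$ has a tubular neighborhood with
coordinates $(b,w)$, $w\in\R^m$. Expand $\widetilde F$ in powers of $w$; the constant
term is $G(b)$. If $M_b(w)$ is homogeneous of degree $i\geq1$ in $w$, the
substitution $b\mapsto b+M_b(w)$ adds $\sigma\cdot M_b(w)$ to the term of degree $i$
and keeps the lower terms. By Hadamard's lemma, we may thus replace that term by any
other that agrees with it along $\Sigma$.

The linear term vanishes along $\Sigma$, so we remove it. Along $\Sigma$, the Hessian
of $\widetilde F$ is then the direct sum of that of $G$ and a form in $w$. This form
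is nondegenerate, because the two Hessians have kernels of equal dimension. It is
positive definite, because $\Sigma$ is connected and both Hessians have index $k$
inside the lower arc. So we can make the quadratic term positive definite for all
$b$. Now $\widetilde F=G(b)+S'(b,w)w\cdot w$ with $S'$ positive definite, and we take
$(S')^{1/2}w$ as the new $w$. Thus $j$ extends to an open embedding of a neighborhood
of $C=C\times0$ in $Y\times\R^m$, with
\[
\widetilde F\circ j=\widetilde G:=G+|w|^2 .
\]

\smallskip
\emph{Step 3: The level $-1$.}
By Lemma~\ref{linear} we may change coordinates so that $\widetilde F$ is linear at
infinity. All critical values are at least $-\frac23$, so the gradient flow
identifies $P'=\{\widetilde F=-1\}$ with a very low level, that is, with
$\R\times\R^{k+m}$.

For the same reason, the cubic $g+|w|^2+1$ in $l$ has a single, simple real root
$l_0(x,w)$. It therefore equals $(l-l_0)\rho^2$ with $\rho$ smooth and positive. Hence
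$P=\{\widetilde G=-1\}$ is given by $l=l_0+|u/\rho|^2$, and it has global coordinates
$x$ and $\omega=(u/\rho,w)\in\R^{k+m}$. In these coordinates the fibers of $C\cap P$
are $k$--dimensional balls centered at $0$.

Near $C\cap P$, the maps
\[
\omega\mapsto j_x(0)+t^{-1}\bigl(j_x(t\omega)-j_x(0)\bigr),\qquad 0\le t\le1,
\]
form an isotopy from a fiberwise affine embedding to $j|_P$. The affine embedding
extends to a diffeomorphism $P\to P'$. By isotopy extension, some diffeomorphism
$\Theta\colon P\to P'$ agrees with $j$ near $C\cap P$.

\smallskip
\emph{Step 4: Extension along trajectories.}
Choose a vector field $X$ with $X\widetilde F>0$ off $\Sigma_{\widetilde F}$, equal to
$j_*\nabla\widetilde G$ near $j(C)$ and to $\nabla\widetilde F$ outside a compact set.
Both gradients are bounded away from zero at infinity. So at each end of a trajectory
of $\nabla\widetilde G$ or $X$, either the function tends to $\pm\infty$ or the
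trajectory converges to a critical point.

The sets
\[
U=\{\widetilde G\ge-1,\ |w|<\delta,\ x^2+l_+^2<1+\delta\}
\]
are neighborhoods of $\Sigma$ that shrink to $C$ as $\delta\to0$. Fix $\delta$ so that
$X=j_*\nabla\widetilde G$ on $j(U)$ and $\Theta=j$ on $U\cap P$. A descending trajectory
satisfies $\dot l=-r$ and $\dot w=-2w$, so it can leave $U$ only through $P$.
Consequently a descending trajectory of $X$ can leave $j(U)$ only through $P'$.

It follows that $j$ matches the trajectories meeting $U$ bijectively with those
meeting $j(U)$. The remaining trajectories are those through $P\setminus U$ and
$P'\setminus j(U)$, and these are matched by $\Theta$. The two rules agree on
trajectories meeting both $U$ and $P$. Matched trajectories carry the same range of
values, because an end with a finite limit lies in $U$ or in $j(U)$.

Send each point to the point with the same value on the matching trajectory. This is
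a bijection. Locally it is $j$ or $\Theta$ transported by the flows, so it is a
diffeomorphism. Hence $\widetilde F\cong\widetilde G$, and $F\sim g$.
\end{proof}

\subsection{The generating family of the basic unknot}

\begin{theorem}\label{basic}
The unknot $\Lambda_0$ has a generating family of linear type, and every such family
is equivalent to $g$.
\end{theorem}

\begin{proof}
Choose a smooth function $\mu(x,l)\le1$, even in $l$, which equals $r$ near the disk
$\{r\le0\}$, is positive off that disk, and equals $1$ outside a compact set. Add a
nonnegative even bump function supported in $|l|>2$ so that
$\int_0^\infty(\mu-1)\,dl=0$ for all $x$. Then $\int_0^l\mu$ is linear at infinity and
generates $\Lambda_0$.

Now let $F$ be any family of linear type for $\Lambda_0$. By Lemma~\ref{linear}, we
may assume that $F$ is linear at infinity and that $p_x$ has index $k\ge3$. For
$|x|<1$, Morse theory shows that $\Omega_x=\{F(x,\cdot)<h(x)\}$ has the homotopy type
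of a half-space with a $k$--cell attached, that is, of $S^k$. Attaching the cell of
$q_x$ gives a contractible space. So $q_x$ has index $k+1$, and \emph{its descending
sphere $S^k\to\Omega_x$ is a homotopy equivalence}.

By Theorem~\ref{criterion}, it remains to construct a comparison map near $C$. We work
from the bottom up.

\smallskip
\emph{Step 1: Near the closed lower arc.}
Extend $\iota$ to a smooth map $\phi_0$ on the $(x,l)$--plane. Since
$i_F\circ\iota=i_G$, the function $F\circ\phi_0-g$ and its differential vanish on
$\Sigma$. Thus
\[
F\circ\phi_0-g=r^2e,\qquad \nabla F\circ\phi_0=r\zeta
\]
with $e$ and $\zeta$ smooth. Let $H$ be the Hessian of $F$ at $\phi_0$, and put
$K(\xi)=e+\zeta\cdot\xi+\frac12H\xi\cdot\xi$. We try $\phi=\phi_0+r\xi+Au$, where the
vector $\xi$ and the matrix $A$ depend on $(x,l)$. Taylor's formula gives
\begin{equation}\label{taylor}
F\circ\phi-G=r^2K(\xi)+r(\zeta+H\xi)\cdot Au+\tfrac12HAu\cdot Au+|u|^2
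+O(|\sigma|^3).
\end{equation}

At a cusp, $\ker H$ is a line and both indices $k$ and $k+1$ occur nearby. So the sum
$V$ of the negative eigenspaces of $H$ has rank $k$ on the whole closed lower arc.
Choose a frame $A$ of $V$ with $\frac12HAu\cdot Au=-2|u|^2$. At each point of the arc,
consider the set of $\xi$ such that
\[
\zeta+H\xi\perp V\quad\text{and}\quad K(\xi)<0 .
\]
The first condition defines a translate of $V^\perp$, on which $K$ is convex, so this
set is convex. It is also nonempty:
\begin{itemize}
\item If $l>0$, define $\xi$ near the point by $\phi_0+r\xi=p_x$. Then $\zeta+H\xi=0$
on the arc. Also $K(\xi)<0$ by \eqref{taylor} with $u=0$, since $-h(x)$ is a
nondegenerate local minimum of $g(x,\cdot)$.
\item At a cusp, $2x\zeta=\partial_x\nabla F+H\partial_x\phi_0$ is not in the image of
$H$, since $0$ is a regular value of $\nabla F$. So adding a vector of $\ker H$ to
$\xi$ makes $K(\xi)$ negative without changing $\zeta+H\xi$.
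\end{itemize}
A partition of unity gives a smooth choice of $\xi$ along the arc. Extend $\xi$ and $A$
smoothly off the arc. By \eqref{taylor}, $\phi$ is a comparison map near the arc.

\smallskip
\emph{Step 2: Near $C^-=C\cap\{G\le-h\}$.}
Over $|x|\le1$, the gradient flow identifies $\{F<-h\}$ with
\[
\{(x,v',z)\mid v'\in\R^{N-1},\ z<-h(x)\},
\]
in such a way that $F=z$. In these coordinates the condition $F\circ\phi<G$ on
$C^-\setminus\Sigma$ is convex, and $b\mapsto(x,0,G(b)-1)$ satisfies it. Patch this map
to that of Step 1 with a cutoff function, keeping the latter near the lower arc. Then
extend continuously to a neighborhood of $C^-$. The strict inequality persists if this
neighborhood is small.

\smallskip
\emph{Step 3: Across the upper arc.}
For small $\delta>0$, put
\[
I=[\delta-1,1-\delta],\qquad D=\{b\in C\mid x\in I,\ G\ge(\delta-1)h\},
\]
so that $\phi$ is already defined near $C\setminus\operatorname{int}D$. With
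$s=\sqrt{1-x^2}$ and $a=\bigl((l+s)\sqrt{(2s-l)/3},\,u\bigr)$, we have $G=h-|a|^2$. In
the coordinate $a\in\R^{k+1}$, the set $D$ is a family of round balls centered on the
upper arc. We redefine $\phi$ on $D$, keeping its values on $\partial D$. For now we ask
only that it be a comparison map near $a=0$ and send the rest of $D$ into
$\Omega=\{x\in I,\ F<h\}$.

The set $\{x\in I,\ F\le0\}$ is a product over $I$, because $0$ is a regular value on
each fiber and $F$ is linear at infinity. Adding an open collar of trajectories shows
that $\Omega$ is fiberwise homeomorphic to $I\times\Omega_0$. So fiber-preserving maps
to $\Omega$ are simply maps to $\Omega_0\simeq S^k$.

Let $H_x$ be the Hessian at $q_x$. A smooth map $q_x+T_xa+O(|a|^2)$ is a comparison map
near $a=0$ exactly when $T_x$ is a section of
\[
\mathcal T=\bigl\{(x,T)\in I\times\operatorname{Hom}(\R^{k+1},\R^N)\bigm|
\tfrac12H_xTa\cdot Ta<-|a|^2\text{ for }a\ne0\bigr\}.
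\]
Restriction to a small sphere $|a|=\epsilon$ defines
$\tau\colon\mathcal T\to\Map(S^k,\Omega_0)$. By linear interpolation, neither the small
radius nor the term $O(|a|^2)$ matters up to homotopy. Choose frames $E_x$ of the
negative space of $H_x$ with $\frac12H_xE_xa\cdot E_xa=-2|a|^2$. Projection to that
space, followed by polar decomposition, is a fiberwise deformation retraction of
$\mathcal T$ onto $\{(x,E_xR)\mid R\in O(k+1)\}$. Now $\tau(x,E_x)$ is the descending
sphere, which is a homotopy equivalence. So, up to homotopy, $\tau$ is the inclusion
$O(k+1)\to\Map(S^k,S^k)$.

Let $T_\pm\in\mathcal T$ be given by $\partial_a\phi(x,0)$ at the two ends of $I$. The
spheres $|a|=\text{const}$ in $\partial D$ give a path from $\tau(T_-)$ to $\tau(T_+)$:
expand the sphere in one end ball, slide it along $I$, and shrink it in the other. By
(B), this path is homotopic with fixed endpoints to $\tau(x,T_x)$ for some section
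$T_x$. We may take this section smooth and equal to $\partial_a\phi(x,0)$ near
$\partial I$.

For $|a|\le\epsilon$, set $\phi=q_x+T_xa+O(|a|^2)$, where the remainder is that of the
old $\phi$ near $\partial I$, cut off in $x$. What is left of $D$ is the product of $S^k$
with a rectangle. By the choice of $T_x$, the boundary of the rectangle gives a
null-homotopic loop in $\Map(S^k,\Omega_0)$. So $\phi$ extends over $D$ as required.

\smallskip
\emph{Step 4: Pushing down.}
The inequality $F\circ\phi<G$ now holds off $\Sigma$, except on a compact set
$B\subset\operatorname{int}D\setminus\Sigma$. Let $\psi_t$ be the flow of $-\nabla F$.
For $b\in B$ we have $F(\phi(b))<h$, and there is no critical value between $-h$ and
$h$. Hence
\[
\lim_{t\to\infty}F\bigl(\psi_t(\phi(b))\bigr)\le-h<G(b).
\]
By compactness and monotonicity, $F\circ\psi_t\circ\phi<G$ on $B$ for some $t>0$. Let
$\chi\ge0$ equal $1$ on $B$ and have compact support in
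$\operatorname{int}D\setminus\Sigma$. Since the flow never increases $F$, the map
$b\mapsto\psi_{t\chi(b)}(\phi(b))$ is a comparison map near $C$.
\end{proof}

Theorem~\ref{main} follows from Theorems \ref{basic} and \ref{persist}, together with
fact (A) and Lemma~\ref{linear}.

\begin{remark}
One may also read ``outside a compact set'' in the definition of LQ as a condition over
each compact interval of the base. If linearity at infinity and tameness are read in the
same way, the proof is unchanged. Indeed, all flows preserve the fibers, and property (2)
in Theorem~\ref{persist} is applied only to paths whose $t$--derivative is globally
bounded.
\end{remark}

\begin{remark}\label{compare}
The proof of \cite[Lemma 3.7]{JT} obtains a single connecting trajectory in each fiber
by asserting that generic metrics make the flow Morse--Smale for every $x$. In a
one-parameter family, however, the birth of a pair of connecting trajectories survives
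small perturbations. That step therefore needs a further argument, such as a
one-parameter Whitney trick of the kind used by Cerf \cite{Cerf}. Above, connecting
trajectories are never counted, and (B) is the only input of this nature. The role of the
$J$--homomorphism is not new: it underlies Hatcher's construction of families of
cancelling handles (see \cite{Kragh}) and the classification in \cite{CS}.

Extending a local identification along trajectories from a low level, as in Steps 3 and 4
of Theorem~\ref{criterion}, is the method of \cite{Theret} and \cite{JT}. The isotopy in
Step 3 is that of Palais' disk theorem \cite{Palais}. Turning a map into an embedding by
stabilizing the target is modeled on Mazur's stable equivalence theorem \cite{Mazur}. What
is added here is the use of the inequality $F\circ\phi\le G$, and the construction of
$\phi$.
\end{remark}

\end{document}
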